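\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Mbold}{{\bf M}}
\newcommand{\Op}{{\bf Op}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\CBbb}{\mathbb C}
\newcommand{\RBbb}{\mathbb R}
\newcommand{\ZBbb}{\mathbb Z}
\newcommand{\DBbb}{\mathbb D}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Separation of real $\SL_n$-opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give lower bounds, uniform in the Riemann surface, for the angle at which $\SL_n$-opers meet the real locus and for the distance between two real opers. On a fixed surface, the energy separating distinct real opers of size at most $R$ is at least of order $1/\log R$. This order is optimal for every surface and every $n$.
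\end{abstract}

\maketitle

\section{Statement of the results}

Let $X$ be a compact Riemann surface of genus $g\geq 2$. The moduli space $\Mbold_n$ of flat $\SL_n(\CBbb)$ connections on $X$ contains the space of opers $\Op_n$ \cite{BD,We} and the fixed locus $\Mbold_n^\RBbb$ of complex conjugation. Their common points are the \emph{real opers}. These were shown to be isolated by Faltings \cite{Fa} for $n=2$ (see also \cite{Go}), and Etingof, Frenkel and Kazhdan \cite{EFK} conjectured the same in general. Wakabayashi \cite{Wa} treated the opers induced from rank two. Dimakis and Wentworth \cite{DW} then proved that $\Op_n$ and $\Mbold_n^\RBbb$ are transverse for all $n$, by showing that a hermitian form $H_\nabla$ is definite on $T_{[\nabla]}\Op_n$\footnote{It is reported in \cite{DW} that discreteness is also proved in a 2026 preprint of Etingof, Frenkel and Kazhdan, which we have not seen.}. Their theorem gives no bound for the angle of intersection, or for the distance to the next real oper. Such bounds are the subject of this paper.

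A \emph{chart centered at} $x\in X$ will mean an identification of the universal cover with the unit disc $\DBbb$, with $z=0$ lying over $x$. The opers in one component of $\Op_n$ are connections on one jet bundle $\Vcal$. In a chart, they correspond to equations
\begin{equation}\label{eqn:D}
Dy=y^{(n)}+Q_2y^{(n-2)}+\cdots+Q_ny=0\ .
\end{equation}
The \emph{size} $R(\nabla)$ of an oper is the least $R\geq1$ such that $|Q_k(0)|\leq R^k$ for all $k$ and all charts. For $R\geq 1$, let $h_R$ be the metric on $\Vcal$ given at the center of each chart by $\sum_{i=0}^{n-1}R^{-2i}|y^{(i)}(0)|^2$. On $X$ we use the metric $|dz|/(1-|z|^2)$. The resulting sup norm of the difference of two opers is
$$
\|\nabla'-\nabla\|_{h_R}=\sup_{\text{charts}}\Big(\sum_{k=2}^n R^{2-2k}|Q_k'(0)-Q_k(0)|^2\Big)^{1/2},
$$
where the $Q_k'$ are the coefficients of $\nabla'$. Angles in $T_{[\nabla]}\Mbold_n=H^1_{d_\nabla}(X,\ad\Vcal)$ are measured in the quotient $L^2$ norm defined by $h_R$.

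\begin{theorem}\label{thm:main}
There is a constant $c>0$, depending only on $n$, with the following property. Let $\nabla$ be a real oper on any $X$, and put $R=R(\nabla)$.
\begin{enumerate}
\item The least angle between $T_{[\nabla]}\Op_n$ and $T_{[\nabla]}\Mbold_n^\RBbb$ is at least $cR^{2-2n}$.
\item Every other real oper $\nabla'$ in the same component of $\Op_n$ satisfies $\|\nabla'-\nabla\|_{h_R}\geq cR^{2-2n}$.
\item If $n=2$, then moreover $\|\nabla'-\nabla\|_{h_1}>3/10$.
\end{enumerate}
\end{theorem}

Part (1) contains the theorem of \cite{DW}. Part (3) says that real projective structures are uniformly discrete, with a gap independent of the surface and its genus. Parts (2) and (3) rest on a comparison theorem, which is a nonlinear version of the definiteness of $H_\nabla$. A real oper has a parallel antilinear involution $\sigma$ of $\Vcal$, unique up to a phase (\S\ref{sec:real}). We call it the \emph{real structure}.

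\begin{theorem}\label{thm:comparison}
Let $\sigma,\sigma'$ be the real structures of distinct real opers in the same component. Then every complex number of modulus one is an eigenvalue of $\Theta=\sigma'\sigma$ at some point of $X$.
\end{theorem}

An optimal bound is obtained when $b=\nabla'-\nabla$ is measured by means of the real structures themselves. The reflections in the dihedral group generated by $\sigma$ and $\sigma'$ are $\sigma_k=\Theta^k\sigma$. Set
$$
H_k=i\int_X\tr(b\wedge\sigma_kb\sigma_k)\quad,\quad E(\nabla,\nabla')=\sum_{k=1-n}^nH_k\ .
$$
Each $H_k$ is nonnegative and independent of the phases. The terms $H_0=H_\nabla(b,b)$ and $H_1=H_{\nabla'}(b,b)$ are values of the form of \cite{DW}.

\begin{theorem}\label{thm:energy}
For every $X$ and $n\geq2$ there are constants $c,C>0$ such that the following hold, where $R=\max\{R(\nabla),R(\nabla')\}$.
\begin{enumerate}
\item Distinct real opers in the same component satisfy $E(\nabla,\nabla')\geq c/\log 2R$. For $n\leq3$ they satisfy the stronger inequality
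$$\big(H_\nabla(b,b)\,H_{\nabla'}(b,b)\big)^{1/2}\geq c/\log 2R\ .$$
\item There are such pairs with $R$ arbitrarily large and $E(\nabla,\nabla')\leq C/\log 2R$.
\end{enumerate}
\end{theorem}

Thus both inequalities in (1) are of optimal order. The pairs in (2) lie near a nodal spectral curve, and are analogous to the logarithmically close eigenvalues at a focus-focus singularity \cite{VN}. We have not been able to decide whether the second inequality in (1) holds for $n\geq4$. We also do not claim that the exponent in Theorem \ref{thm:main} is optimal.

\section{Preliminaries}

Until \S\ref{sec:energy}, constants depend only on $n$ and on the number of derivatives taken.

\subsection{Opers}

We refer to \cite{BD,We} for the following facts. The bundle $\Vcal$ consists of the $(n-1)$-jets of sections of $K_X^{(1-n)/2}$, twisted by a line bundle of order dividing $n$ that labels the component. Opers are irreducible. A chart trivializes $\Vcal$, up to a constant of modulus one, by $(y,y',\ldots,y^{(n-1)})$. In this frame $\nabla=d+A\,dz$, where
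$$
A_{i,i+1}=-1\quad,\quad A_{nj}=Q_{n-j+1}\qquad(1\leq i,j<n)\ ,
$$
and the other entries vanish. Let $e$ be the last standard column vector. Differences of opers, and tangent vectors to $\Op_n$, then have the form
\begin{equation}\label{eqn:b}
b=B\,dz\quad,\quad B=eq\ ,
\end{equation}
where $q$ is a holomorphic row vector. For estimates we use the \emph{scaled frame} $(y,R^{-1}y',\ldots,R^{1-n}y^{(n-1)})$, which is $h_R$-orthonormal at $z=0$. In it $A$ and $B$ have the same shape, but $A_{i,i+1}=-R$.

Consider a second chart $(z-a)/(1-\bar az)$, and put $z=a+(1-|a|^2)w$. The two expressions $y,\tilde y$ of a section are related by
$$
y(z)=(1-|a|^2)^{(n-1)/2}(1-\bar aw)^{n-1}\,\tilde y\big(w/(1-\bar aw)\big)\ .
$$
In particular, $y^{(n)}=0$ defines the same oper $\nabla_0$ in all charts. Differentiating at $w=0$, we see that the transition matrix of $\Vcal$ at $a$ is
\begin{equation}\label{eqn:transition}
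\operatorname{diag}\big((1-|a|^2)^{(n+1)/2-i}\big)_{i=1}^n\cdot U(a)\ ,
\end{equation}
with $U(a)$ bounded, unipotent and lower triangular. As $R\geq1$, this remains true in scaled frames. We deduce:

\begin{lemma}\label{lem:chart}
In the scaled frame of any chart, a section $M$ of $\End\Vcal$ satisfies $|M_{ij}(z)|\leq C\|M\|_{h_R}(1-|z|^2)^{j-i}$. For the coefficients of an $\End\Vcal$-valued $1$-form, the same holds with exponent $j-i-1$.
\end{lemma}

\subsection{The reality condition}\label{sec:real}

An oper is real if and only if $\Vcal$ has a parallel antilinear automorphism $\sigma$. By irreducibility we may scale $\sigma$ so that $\sigma^2=\epsilon=\pm1$, and it is then unique up to a phase. Write $\sigma(y)=G\bar y$ in a frame as above. Then
\begin{equation}\label{eqn:G}
\partial G=-AG\quad,\quad\dbar G=G\bar A\quad,\quad G\bar G=\epsilon I\ ,
\end{equation}
where $\partial=\partial/\partial z$. Hence $\det G$ is a constant of modulus one.

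For an $\End\Vcal$-valued form $\beta$, put $\beta^\sigma=\sigma\beta\sigma^{-1}=G\bar\beta G^{-1}$. The tangent space to $\Mbold_n^\RBbb$ consists of the classes with $[\beta^\sigma]=[\beta]$. The form of \cite{DW} is $H_\nabla(\beta_1,\beta_2)=i\int_X\tr(\beta_1\wedge\beta_2^\sigma)$. By Stokes' theorem it is defined on $H^1_{d_\nabla}(X,\End\Vcal)$. The key observation of \cite{DW} is that for $b$ as in \eqref{eqn:b},
\begin{equation}\label{eqn:square}
i\tr(b\wedge b^\sigma)=\epsilon\tr(eqGe\bar q\bar G)\,i\,dz\wedge d\bar z=\epsilon\,|qGe|^2\,i\,dz\wedge d\bar z\ .
\end{equation}
This uses only the relation $G\bar G=\epsilon I$.

\begin{proposition}
For every real oper, $\sigma^2=1$.
\end{proposition}

\begin{proof}
Let $\omega\neq0$ be a holomorphic $1$-form with local primitive $f$. The monic operators $e^{-tf}De^{tf}$ are globally defined, and give connections $\nabla_t$ on $\Vcal$ whose derivative $b$ at $t=0$ has the form \eqref{eqn:b}. Writing $j(y)$ for the jet of $y$, the global automorphism $j(y)\mapsto e^{-tf}j(e^{tf}y)$ carries $\nabla_t$ to $\nabla+t\omega I$. Therefore $[b]=[\omega I]$, and $H_\nabla(b,b)=n\,i\int_X\omega\wedge\bar\omega>0$. Now apply \eqref{eqn:square}.
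\end{proof}

Let $u=G_{1n}$. This is the single-valued solution of the oper equation considered in \cite{EFK}. Indeed, in the unscaled frame \eqref{eqn:G} gives
\begin{equation}\label{eqn:u}
Du=0\quad,\quad G_{i+1,j}=\partial G_{ij}\quad,\quad G_{i,j-1}=-\dbar G_{ij}+\bar A_{nj}G_{in}\ .
\end{equation}

When $n=2$ we write $D=\partial^2+\phi$ with $\phi\in H^0(X,K_X^2)$, and call $\phi$ \emph{real} if the oper is real. We fix the phase of $\sigma$ by $\det G=-1$. Then $\bar G=G^{-1}$ shows that $u$ is real valued, and
\begin{equation}\label{eqn:ranktwo}
G=\begin{pmatrix}-u_{\bar z}&u\\-u_{z\bar z}&u_z\end{pmatrix}\quad,\quad uu_{z\bar z}-|u_z|^2=-1\ .
\end{equation}
In this case $u\,|dz|^{-1}$ is globally defined on $X$.

\section{Proof of the main theorem}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Suppose that some number of modulus one is nowhere an eigenvalue. After changing the phase of $\sigma'$, it is $-1$. Let $G'$ be the matrix of $\sigma'$, and let $\nabla'-\nabla=B\,dz=eq\,dz$. Since $I+\Theta=G'(\bar G'+\bar G)$, the matrix $S=G+G'$ is everywhere invertible, and $\log|\det S|$ is a smooth function on $X$. By \eqref{eqn:G},
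$$
\partial S=-AS-BG'\quad,\quad\dbar S=S\bar A+G'\bar B\ .
$$
Hence $\partial\log\det S=-qG'S^{-1}e$, and
$$
\dbar(G'S^{-1})=(I-G'S^{-1})G'\bar BS^{-1}=GS^{-1}G'\,\bar BS^{-1}=\bar S^{-1}\bar BS^{-1}\ .
$$
For the last equality, note that $(GS^{-1}G')^{-1}=(G')^{-1}+G^{-1}=\bar S$. It follows that
$$
\partial\dbar\log|\det S|=-|q\bar S^{-1}e|^2\ .
$$
A superharmonic function on $X$ is constant. So the row vector $Y=q\bar S^{-1}$ satisfies $Y_n=Ye=0$. From the formula for $\partial S$,
$$
\dbar Y=Y\bar A+(Ye)\,\bar q\,\bar G'\bar S^{-1}=Y\bar A\ .
$$
This reads $Y_{j-1}=-\dbar Y_j$, and so $Y=0$. Then $\nabla'=\nabla$, a contradiction.
\end{proof}

For later use we record that $\Theta=G'\bar G$ has constant determinant of modulus one, and that
\begin{equation}\label{eqn:Theta}
\partial\Theta=-[A,\Theta]-B\Theta\quad,\quad\dbar\Theta=G'\bar B\bar G\ .
\end{equation}

\subsection{A Schwarz lemma}

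The next bound does not depend on the oper. We obtain it by applying Ahlfors' maximum principle argument \cite{Ah} to the Toda equations.

\begin{proposition}\label{prop:schwarz}
For every real oper and every chart, $|u|\leq(1-|z|^2)^{n-1}$.
\end{proposition}

\begin{proof}
Let $\tau_k=\det(\partial^i\dbar^ju)_{0\leq i,j<k}$ and $\tau_0=1$. The Desnanot--Jacobi identity gives
$$
\tau_k\,\partial\dbar\tau_k-\partial\tau_k\,\dbar\tau_k=\tau_{k-1}\tau_{k+1}\ .
$$
By \eqref{eqn:u}, $\pm\tau_k$ is the upper right $k\times k$ minor of $G$. By \eqref{eqn:transition}, $m_k=|\tau_k|(1-|z|^2)^{-k(n-k)}$ is therefore a function on $X$, and $m_0=m_n=1$. Let $M_k=\max m_k$. If $0<k<n$ and $M_k>0$, center a chart at a maximum of $m_k$. There
$$
0\geq\partial\dbar\log m_k\geq k(n-k)-m_{k-1}m_{k+1}/m_k^2\ .
$$
Thus $M_k^2\leq M_{k-1}M_{k+1}$. If the largest $M_k$ exceeded $1$, the first index at which it occurs would violate this inequality. So $M_1\leq1$.
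\end{proof}

\begin{lemma}\label{lem:bounds}
Let $R\geq1$, and let $\nabla$ be a real oper with $R(\nabla)\leq2R$. In the scaled frame, on $|z|\leq1/2$, the derivatives of order $m\geq0$ of $A$ and of $G$ are $O(R^{m+1})$ and $O(R^{m+n-1})$, respectively.
\end{lemma}

\begin{proof}
Lemma \ref{lem:chart}, applied to $\nabla-\nabla_0$, and Cauchy's estimates show that $Q_k$ and its derivatives are $O(R^k)$ on $|z|\leq3/4$. In the variable $Rz$, the equation $Du=0$ is thus elliptic with principal part $\partial^n$, and its coefficients and their derivatives are bounded. Since $|u|\leq1$, interior estimates give $\partial^i\dbar^ju=O(R^{i+j})$ on $|z|\leq1/2$. By \eqref{eqn:u}, the $m$-th derivatives of the unscaled entry $G_{ij}$ are $O(R^{m+(i-1)+(n-j)})$. Scaling multiplies this entry by $R^{j-i}$.
\end{proof}

\subsection{Conclusion of the proof}

We work in scaled frames for parts (1) and (2).

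\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $b=eq\,dz$ be tangent to $\Op_n$, and set $Y=qG$, $s=Y_n$. Then $\dbar Y_j=-RY_{j-1}+\bar A_{nj}s$, where $Y_0=0$. So in the variable $Rz$, each $Y_j$ is obtained from $s$ by a differential operator, and $s$ solves an equation with principal part $\dbar^n$. All the coefficients involved are bounded, together with their derivatives. Interior estimates now bound $|Y(0)|^2$ by a constant times the mean of $|s|^2$ over $|z|<1/(4R)$. Integrating over the center of the chart, and using Fubini's theorem and \eqref{eqn:square}, we get
$$
\|b\sigma\|_{L^2}^2\leq CH\quad,\quad H=H_\nabla(b,b)\ .
$$
Since $b=(b\sigma)\sigma$ and $b^\sigma=\sigma(b\sigma)$, Lemma \ref{lem:bounds} gives
$$
\|b\|_{L^2}+\|b^\sigma\|_{L^2}\leq CR^{n-1}H^{1/2}\ .
$$
Let $\beta$ be any closed form with $[\beta^\sigma]=[\beta]$, and put $\gamma=b-\beta$. Then
$$
H=i\int_X\tr\big(b\wedge(b^\sigma-b)\big)=i\int_X\tr\big(b\wedge(\gamma^\sigma-\gamma)\big)\leq CR^{n-1}H^{1/2}\|\gamma\|_{L^2}\ ,
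$$
because $\tr(b\wedge\gamma^\sigma)$ is the complex conjugate of $\tr(b^\sigma\wedge\gamma)$. Hence $\|b\|_{L^2}\leq CR^{2n-2}\|b-\beta\|_{L^2}$, which bounds the sine of the angle from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $\delta=\|\nabla'-\nabla\|_{h_R}$ and $\eta=\delta R^{2n-2}$. We may assume $\delta\leq1$, so that Lemma \ref{lem:bounds} applies to both opers. Fix a chart. By Lemma \ref{lem:chart} and Cauchy's estimates, $B$ and its derivatives are $O(\delta)$ on $|z|\leq1/2$. There the $m$-th derivatives of $B\Theta$ and of $\dbar\Theta=G'\bar B\bar G$ are therefore $O(R^m\eta)$. Write $F\equiv0$ if $\partial^mF=O(R^m\eta)$ on $|z|\leq1/4$ for all $m\geq0$.

Let $j>i$. By Lemma \ref{lem:chart}, $\Theta_{ij}$ tends to zero as $|z|\to1$, and $\dbar\Theta_{ij}=O(\eta)$ on the whole disc. Thus
$$
\Theta_{ij}(z)=\frac1\pi\int_\DBbb\frac{\dbar\Theta_{ij}(w)}{z-w}\,d^2w\ .
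$$
Split the integral with a fixed cutoff supported in $|w|<1/2$ and equal to $1$ on $|w|\leq1/3$. In the inner part, derivatives can be moved onto the numerator. In the outer part the kernel is smooth. We conclude that $\Theta_{ij}\equiv0$ for $j>i$.

For $i<n$, the first equation in \eqref{eqn:Theta} is $\partial\Theta_{ij}=R\Theta_{i+1,j}-R\Theta_{i,j-1}+\Theta_{in}A_{nj}$, with $\Theta_{i0}=0$. Hence
\begin{equation}\label{eqn:rows}
\Theta_{i+1,j}\equiv\Theta_{i,j-1}+R^{-1}\partial\Theta_{ij}\ .
\end{equation}
Taking $j=i+1$ shows that each diagonal entry is $\equiv a=\frac1n\tr\Theta$. Also $\partial a=-\frac1n\tr(B\Theta)\equiv0$. Induction on the rows in \eqref{eqn:rows} now gives $\Theta\equiv aI$. So at every point of $X$, the eigenvalues of $\Theta$ are within $C\eta$ of one another.

Choose $\zeta$ with $\zeta^n=-\det\Theta$. By Theorem \ref{thm:comparison}, $\zeta$ is an eigenvalue at some point. There $2=|\det\Theta-\zeta^n|\leq(1+C\eta)^n-1$, and so $\eta\geq c$.
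\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let the opers be $\phi$ and $\phi+\chi$, with solutions $u$ and $v$ as in \eqref{eqn:ranktwo}. Let $\delta=\|\nabla'-\nabla\|_{h_1}$, the supremum of $|\chi(0)|$ over all charts. Put
$$
T=\tfrac12\tr\Theta=\tfrac12(u_zv_{\bar z}+u_{\bar z}v_z-uv_{z\bar z}-vu_{z\bar z})\quad,\quad\xi=uv_{\bar z}-vu_{\bar z}\ .
$$
Direct substitution of the oper equations and \eqref{eqn:ranktwo} gives
$$
\partial T=\tfrac12\chi\xi\ ,\quad\dbar\xi=-\bar\chi uv\ ,\quad|\xi|^2=u^2+v^2-2Tuv\ ,\quad\partial\Big(\frac{uv}\xi\Big)=\frac{u^2-v^2}{\xi^2}\ .
$$
Thus $N=|\xi|/(1-|z|^2)$ is a function on $X$. On the set $\{|T|\leq1/2\}$ we have $N^2\leq3$ by Proposition \ref{prop:schwarz}. There also $|uv|\leq|\xi|^2$ and $|u^2-v^2|\leq\frac2{\sqrt3}|\xi|^2$, the latter because
$$
|\xi|^4-(1-T^2)(u^2-v^2)^2=\big(T(u^2+v^2)-2uv\big)^2\ .
$$

By Theorem \ref{thm:comparison}, $T$ takes both values $\pm1$, so its zero set is infinite. If $T=N=0$ at a point, then $u$ and $v$ vanish there with nonzero orthogonal gradients. There are only finitely many such points. Hence the maximum of $N^2-12T^2$ on $\{|T|\leq1/2\}$ is positive, and it is attained where $|T|<1/2$ and $\xi\neq0$. In a chart centered at such a point, the identities above give, at $z=0$,
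$$
\partial\dbar N^2\geq2N^2\,\partial\dbar\log N\geq2N^2\big(1-2\delta/\sqrt3\big)\ ,
$$
$$
\partial\dbar T^2=|\chi|^2\big(\tfrac12|\xi|^2-Tuv\big)\leq\delta^2N^2\ .
$$
At a maximum this forces $6\delta^2+2\delta/\sqrt3\geq1$, and therefore $\delta>3/10$.
\end{proof}

\section{The optimal energy bound}\label{sec:energy}

From now on, constants may also depend on $X$.

\subsection{The lower bound}

Let $\nabla\neq\nabla'$ be real opers in the same component. Write $\osc F$ for the diameter of the range of a function $F$. The following argument is in the spirit of Tur\'an's power sum method.

\begin{lemma}\label{lem:osc}
There is $c_n>0$ such that $\osc\tr\Theta^m\geq c_n$ for some $1\leq m\leq n$. If $n\leq3$, this holds with $m=1$.
\end{lemma}

\begin{proof}
Since $\sigma\Theta\sigma=\Theta^{-1}$, we have $\tr\Theta^{-m}=\overline{\tr\Theta^m}$. Fix $x_0\in X$.

Suppose $n\leq3$. The nonconstant coefficients of $\det(\zeta-\Theta)$ are then $\tr\Theta$ or its conjugate, up to constant phases. A monic polynomial has modulus at least $1$ somewhere on the unit circle, so $|\det(\zeta-\Theta(x_0))|\geq1$ for some $|\zeta|=1$. By Theorem \ref{thm:comparison}, this determinant vanishes at another point of $X$. Thus $\osc\tr\Theta\geq1/2$.

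In general, choose $1/n=r_1>\cdots>r_{n+1}>0$, depending only on $n$, with the following property: if $p(w)=\sum_{|m|\leq n}p_mw^m$ and $\sum|p_m|\leq(3/r_l)^{2n}$, then $|p(w)-p(\zeta)|\leq1/2$ whenever $|\zeta|=1$ and $|w-\zeta|<r_{l+1}$. Take $\zeta$ on the unit circle at distance at least $1/n$ from the eigenvalues of $\Theta(x_0)$. Take $x_1$ such that $\zeta$ is an eigenvalue of $\Theta(x_1)$. For some $l\leq n$, the annulus $r_{l+1}\leq|w-\zeta|<r_l$ contains no eigenvalue of $\Theta(x_1)$. Put
$$
p(w)=(\zeta/w)^n\prod_\mu\frac{w-\mu}{\zeta-\mu}\ ,
$$
where $\mu$ runs over the eigenvalues of $\Theta(x_0)$ and $\Theta(x_1)$ with $|\mu-\zeta|\geq r_l$. There are fewer than $2n$ factors, so $\sum|p_m|\leq(3/r_l)^{2n}$. Now $\tr p(\Theta(x_0))=0$, while $\re\tr p(\Theta(x_1))\geq1/2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy} (1)]
The matrix of $\sigma_k$ is $\Theta^kG=G\bar\Theta^{-k}$. Put $s_k=q\Theta^kGe$. By \eqref{eqn:square}, $H_k=\int_X|s_k|^2\,i\,dz\wedge d\bar z$. By \eqref{eqn:Theta}, $\partial\tr\Theta^m=-m\,q\Theta^me$, and
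$$
\dbar\partial\tr\Theta^m=-m\sum_{k=1}^m(q\Theta^{k-1}G'e)(\bar q\bar G\Theta^{m-k}e)=-m\sum_{k=1}^ms_k\,\overline{s_{k-m}}\ .
$$
Let $F=\tr\Theta^m$, with $m$ as in Lemma \ref{lem:osc}. Then $\|\Delta F\|_{L^1}\leq CE(\nabla,\nabla')$, and for $m=1$ we have $\|\Delta F\|_{L^1}\leq C(H_0H_1)^{1/2}$. By Lemma \ref{lem:bounds}, $\|\Delta F\|_{L^\infty}\leq CR^\ell$ for some $\ell=\ell(n)$. The Green's function of $X$ has a logarithmic pole. Splitting Green's formula at distance $r\leq1$ from the pole gives
$$
c_n\leq\osc F\leq C\log(2/r)\,\|\Delta F\|_{L^1}+CrR^\ell\ .
$$
It remains to take $r$ to be a small constant multiple of $R^{-\ell}$.
\end{proof}

\subsection{Periods near a double zero}\label{sec:periods}

The pairs in Theorem \ref{thm:energy} (2) will be symmetric powers of opers of rank two. Fix a norm $\|\cdot\|$ on $H^0(X,K_X^2)$. There is a differential $\phi_*$ with a double zero at a point $p$ and all other zeros simple. For $g\geq3$ this follows from Bertini's theorem, as $K_X^2(-2p)$ is base point free. For $g=2$, multiply a $1$-form with a double zero by a general one. Choose a local coordinate $w$ at $p$ with $\phi_*=w^2dw^2$, and a differential $\chi_*$ equal to $-dw^2$ at $p$. For large $\rho$, set
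$$
t=\rho^{-1/20}\quad,\quad\Ucal=\big\{\phi\ :\ \|\rho^{-2}\phi-\phi_*-t\chi_*\|<t^3\big\}\ .
$$
All estimates below are uniform in $\rho$ and in $\phi\in\Ucal$.

The zeros of $\phi\in\Ucal$ are simple, and two of them lie at $w=\pm t^{1/2}+O(t)$. Let $\Sigma$ be the spectral double cover, with its $1$-form $\lambda=\sqrt\phi$. The preimage of a small fixed disc about $p$ is an annulus, the \emph{neck}. Its complement is connected, since $\phi_*$ has simple zeros. Choose a basis $\gamma_0,\ldots,\gamma_M$ of $H_1(\Sigma,\ZBbb)$ consisting of lifts of fixed loops in $X$, as follows. The loop $\gamma_0$ crosses the neck once, over the imaginary $w$-axis. The other loops avoid the neck, and all loops avoid the simple zeros of $\phi_*$. Then $|\phi|\geq c\rho^2$ along $\gamma_i$ for $i\geq1$, and $|\phi|\geq c\rho^2t$ along $\gamma_0$. About each point of these loops there is a disc of radius $ct^{1/2}$ on which $\lambda/dz$ differs from its central value by at most half the modulus of that value.

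For $\alpha\in H^1(\Sigma,\RBbb)$, let $|\alpha|=\max_i|\alpha(\gamma_i)|$, and let $|\alpha|_\phi$ be the least $L^2$ norm of a closed representative. Let $\nu$ be the class with $\nu(\gamma_0)=1$ and $\nu(\gamma_i)=0$ for $i\geq1$. It is dual to the core of the neck, so it lies in the part $H^1(\Sigma,\ZBbb)^-$ that is odd under the covering involution. We have
\begin{equation}\label{eqn:hodge}
|\alpha|_\phi\leq Ct^{-1/2}|\alpha|\quad,\quad|\nu|_\phi^2\leq C/\log\rho\ .
\end{equation}
For the first bound, represent the Poincar\'e dual of each $\gamma_i$ by a form of size $O(t^{-1/2})$ supported within $ct^{1/2}$ of $\gamma_i$. For the second, represent $\nu$ by a multiple of $d\log|w|$ on one lift of the annulus $t^{1/4}<|w|<c$, extended by zero.

Define $P:\Ucal\to H^1(\Sigma,\RBbb)^-$ by $P(\phi)=[\re\lambda]$, and let $P_i(\phi)$ be its value on $\gamma_i$. Both sides have real dimension $6g-6$. The derivative $dP_\phi(\chi)$ is the class of the harmonic form $\re(\chi/2\lambda)$. Therefore
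\begin{equation}\label{eqn:dP}
2\,|dP_\phi(\chi)|_\phi^2=\int_X\frac{|\chi|^2}{|\phi|}\geq c\rho^{-2}\|\chi\|^2\ .
\end{equation}
From this, \eqref{eqn:hodge}, and differentiation under the integral sign, we get the following bounds for the norms $\|\cdot\|$ and $|\cdot|$:
\begin{equation}\label{eqn:Pbounds}
\begin{gathered}
dP_i=O(\rho^{-1})\ \ (i\geq1)\quad,\quad dP_0=O(\rho^{-1}t^{-1/2})\ ,\\
(dP)^{-1}=O(\rho t^{-1/2})\quad,\quad d^2P=O(\rho^{-3}t^{-3/2})\ .
\end{gathered}
\end{equation}
The radius of $\Ucal$ is $\rho^2t^3$, so $(dP_\phi)^{-1}dP_{\phi'}=I+O(t)$ for $\phi,\phi'\in\Ucal$. By the inverse function theorem,
\begin{equation}\label{eqn:lipschitz}
\|\phi'-\phi\|\leq C\rho t^{-1/2}|P(\phi')-P(\phi)|\ ,
\end{equation}
and the image of the concentric ball $\frac12\Ucal$ of half the radius contains a ball of radius $c\rho t^{7/2}\geq\rho^{4/5}$.

\subsection{A quantization condition}

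We use the Kraus--Nehari inequality \cite{Ne}. It states that the Schwarzian derivative of a univalent function on a disc or half-plane has norm at most $3/2$ in the metric of curvature $-1$.

\begin{lemma}\label{lem:kraus}
If $\phi$ is real, then $|\phi|u^2\leq3$.
\end{lemma}

\begin{proof}
By \eqref{eqn:ranktwo}, $u=2\im(y_1\bar y_2)$ for holomorphic solutions $y_1,y_2$ whose Wronskian has modulus one. The map $f=y_1/y_2$ has Schwarzian $2\phi$, and $u=2\im f/|f'|$. On a component $\Omega\subset\DBbb$ of $\{u\neq0\}$, the metric $2|dz|/|u|$ is complete, since $u$ is smooth and $|u|\leq1-|z|^2$ (cf.\ \cite{Fa,Go}). So the local isometry $f$ from $\Omega$ to a half-plane is a covering, and hence a bijection. Apply the Kraus--Nehari inequality to its inverse.
\end{proof}

This gives the usual WKB quantization condition, with a uniform error.

\begin{lemma}\label{lem:wkb}
If $\phi\in\Ucal$ is real, then $P_i(\phi)\in\pi\ZBbb+O(\rho^{-9/10})$ for all $i$.
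\end{lemma}

\begin{proof}
Near a point of $\gamma_i$, the coordinate $z$ of a chart is a univalent function of $\zeta=\int\lambda$ on a disc of radius $L=c\rho t$. In this proof $\partial=\partial/\partial\zeta$. The real function $V=|\phi|^{1/2}u$ is globally defined, and
$$
\partial^2V+(1+\kappa)V=0\quad,\quad V\partial\dbar V-|\partial V|^2=-1\ ,
$$
where $2\kappa$ is the Schwarzian of $z(\zeta)$. By the Kraus--Nehari inequality, $\kappa=O(L^{-2})$ on the disc of radius $L/2$. By Lemma \ref{lem:kraus} and interior estimates, $V$ and its derivatives are bounded on the disc of radius $L/4$. Put
$$
a=(\partial+i)(\dbar+i)V\quad,\quad a_\pm=(\partial\pm i)(\dbar\mp i)V\ .
$$
Then $|a|^2-a_+a_-=4$, and on the last disc
$$
da=2i\,a\re d\zeta+O(L^{-2})\quad,\quad da_+=-2a_+\im d\zeta+O(L^{-2})\ .
$$
Integrating the second equation upward along a vertical radius gives $a_+=O(L^{-2})$ at the center. So $|a|\geq1$ along $\gamma_i$. The function $a$ is single valued on $\gamma_i\subset\Sigma$, and the $|\lambda|$-length of $\gamma_i$ is $O(\rho)$. Integrating $da/a$, we find $2P_i(\phi)\in2\pi\ZBbb+O(\rho L^{-2})$.
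\end{proof}

To produce real opers we use the following theorem of Dumas \cite[Thm.\ 1.1]{Du}. For a measured lamination $\mu$, let $\phi_F(\mu)$ be the quadratic differential on $X$ with horizontal foliation $\mu$. Let $\phi_T(\mu)$ be the Schwarzian of the projective structure on $X$ with grafting lamination $\mu$. Both maps are bijections onto $H^0(X,K_X^2)$, and
\begin{equation}\label{eqn:dumas}
\|2\phi_T(\mu)+\phi_F(\mu)\|\leq C\big(1+\|\phi_F(\mu)\|^{1/2}\big)\ .
\end{equation}
If $\mu$ is a multicurve with weights in $2\pi\ZBbb$, the holonomy is Fuchsian \cite{Go}, so that $\frac12\phi_T(\mu)$ is real.

\begin{proposition}\label{prop:pairs}
For all large $\rho$ there are distinct real $\phi,\phi+\chi\in\Ucal$ with $\int_X|\chi|^2/|\phi|\leq C/\log\rho$.
\end{proposition}

\begin{proof}
By \S\ref{sec:periods}, there are $\alpha\in2\pi H^1(\Sigma,\ZBbb)^-$ and $\psi_j\in\frac12\Ucal$ such that $P(\psi_j)=\alpha+2\pi j\nu$ for all integers $0\leq j\leq\rho^{1/2}$. For $\psi_j$, the integral of $\re\lambda$ from a ramification point is a map $\Sigma\to\RBbb/2\pi\ZBbb$. This map is odd, so its values at all ramification points lie in $\pi\ZBbb$. The horizontal foliation of $-4\psi_j$ has transverse measure $2|\re\lambda|$. It is therefore a multicurve $\mu_j$ with weights in $2\pi\ZBbb$. By \eqref{eqn:dumas}, the distinct real differentials $\phi_j=\frac12\phi_T(\mu_j)$ satisfy $\|\phi_j-\psi_j\|\leq C\rho$. In particular, they lie in $\Ucal$.

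By Lemma \ref{lem:wkb}, $P_i(\phi_j)=\pi N_{ij}+O(\rho^{-9/10})$ with $N_{ij}\in\ZBbb$. By \eqref{eqn:Pbounds}, the vector $(N_{1j},\ldots,N_{Mj})$ takes a bounded number of values as $j$ varies, and the $N_{0j}$ lie in an interval of length $O(\rho^{1/2})$. So at least $c\rho^{1/2}$ indices $j$ share the same vector, and for two of these the integers $N_{0j}$ differ by a bounded amount $m$. Call the corresponding differentials $\phi$ and $\phi+\chi$. Then
$$
P(\phi+\chi)-P(\phi)=\pi m\nu+O(\rho^{-9/10})\ .
$$
By \eqref{eqn:lipschitz}, $\|\chi\|\leq C\rho t^{-1/2}$. Taylor's formula and \eqref{eqn:Pbounds} now give $|dP_\phi(\chi)-\pi m\nu|\leq C\rho^{-7/8}$. The claim follows from \eqref{eqn:hodge} and \eqref{eqn:dP}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:energy} (2)]
Let $\nabla,\nabla'$ be the $(n-1)$-st symmetric powers of the opers in Proposition \ref{prop:pairs}. They are real and lie in one component. The coefficient $Q_k$ of $\nabla$ is a universal polynomial of weight $k$ in the derivatives $\phi^{(j)}$, where $\phi^{(j)}$ has weight $j+2$, and $Q_2=n(n^2-1)\phi/6$. So $\nabla\neq\nabla'$, and both sizes are comparable to $\rho$. By \eqref{eqn:dP}, $\|\chi\|^2\leq C\rho^2/\log\rho$.

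In a chart centered at $x$, define $r$ by
$$
r^{-1}=\sum_{j=0}^2|\phi^{(j)}(0)|^{1/(j+2)}\ .
$$
The zeros of $\phi_*$ have order at most two, so $r\leq C\rho^{-1/2}$. On $|z|\leq1$, the rescaled potentials $r^2\phi(rz)$ and $r^2(\phi+\chi)(rz)$ are within $O(\rho^2r^5+r^2\|\chi\|)=o(1)$ of a fixed compact set of nonzero polynomials of degree at most two.

We claim that the real structures of both rank two opers are uniformly bounded at $x$ in the metric $h_{1/r}$. Let $\hat\phi$ be either rescaled potential, and $\hat u(z)=u(rz)/r$ the corresponding solution. The entries of the matrix in question are, up to sign, the values of $\hat u,\hat u_z,\hat u_{\bar z},\hat u_{z\bar z}$ at $0$, and they determine $\hat u$. If they were unbounded along a sequence, we could normalize them and pass to a limit. By Lemma \ref{lem:kraus}, the limit would be a nonzero real analytic function $\hat u$ with $|\hat\phi|\hat u^2=0$ for a nonzero polynomial $\hat\phi$. This is impossible, and the claim follows.

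In the rescaled frames, the symmetric power of the rank two jet bundle is identified with $\Vcal$ by a triangular matrix. Its diagonal entries are nonzero constants, and its other entries are polynomials in the derivatives of $\hat\phi$. Hence $\sigma$ and $\sigma'$, and so all $\sigma_k$ with $|k|\leq n$, are bounded at $x$ in $h_{1/r}$. The rescaled coefficients $r^kQ_k(0)$ are also polynomials in the derivatives of $\hat\phi$. By Cauchy's estimates,
$$
|b(x)|_{h_{1/r}}\leq Cr\sup_{|z|\leq r}|\chi(z)|\leq Cr|\chi(0)|+Cr^2\|\chi\|\ .
$$
Since $r^2\leq1/|\phi(0)|$, we obtain $|s_k(x)|^2\leq C|\chi(0)|^2/|\phi(0)|+C\rho^{-2}\|\chi\|^2$ for $|k|\leq n$. Integrating over $x$ and using Proposition \ref{prop:pairs} gives $E(\nabla,\nabla')\leq C/\log\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

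\bibitem{BD} A.~Beilinson and V.~Drinfeld, \emph{Opers}, arXiv:math/0501398.

\bibitem{DW} P.~Dimakis and R.~A. Wentworth, \emph{Discreteness of real $\SL_n$-opers}, arXiv:2610.07453.

\bibitem{Du} D.~Dumas, \emph{The Schwarzian derivative and measured laminations on Riemann surfaces}, Duke Math. J. \textbf{140} (2007), 203--243.

\bibitem{EFK} P.~Etingof, E.~Frenkel and D.~Kazhdan, \emph{Hecke operators and analytic Langlands correspondence for curves over local fields}, Duke Math. J. \textbf{172} (2023), 2015--2071.

\bibitem{Fa} G.~Faltings, \emph{Real projective structures on Riemann surfaces}, Compositio Math. \textbf{48} (1983), 223--269.

\bibitem{Go} W.~M. Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. \textbf{25} (1987), 297--326.

\bibitem{Ne} Z.~Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. \textbf{55} (1949), 545--551.

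\bibitem{VN} S.~V\~u Ng\d{o}c, \emph{Bohr--Sommerfeld conditions for integrable systems with critical manifolds of focus-focus type}, Comm. Pure Appl. Math. \textbf{53} (2000), 143--217.

\bibitem{Wa} Y.~Wakabayashi, \emph{Opers with real monodromy and Eichler--Shimura isomorphism}, arXiv:2309.12203.

\bibitem{We} R.~A. Wentworth, \emph{Higgs bundles and local systems on Riemann surfaces}, arXiv:1402.4203.

\end{thebibliography}

\end{document}
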